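\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\body}{body}

\begin{document}
\sloppy

\title[Fragility and matroid intersection]{Fragility and matroid
intersection with a common independence oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35, 90C27}
\keywords{Matroid intersection, common independence oracle,
minimum rank oracle, matroid fragility}

\begin{abstract}
We show that a largest common independent set of two matroids can be
found in polynomial time using only an oracle that says whether a set is
independent in both. We also show that a common independent set of maximum
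weight can be found in polynomial time using only an oracle for the
smaller of the two ranks of a set. This settles two problems left open by
B\'erczi, Kir\'aly, Yamaguchi, and Yokoi. Both algorithms are
deterministic and apply to arbitrary matroids.
\end{abstract}
\maketitle

\section{Introduction}

This paper shows that the matroid intersection problem can be solved
without access to either of the two matroids.

Let $M_1$ and $M_2$ be matroids on a set $E$, with rank functions $r_1$
and $r_2$, and let $\cI$ be the family of their common independent sets.
A {\em common independence oracle} tells us whether a given set belongs
to $\cI$; when it does not, we are not told which matroid is responsible.
Our main result is as follows.

\begin{theorem}\label{main}
There is a deterministic algorithm that, given a common independence
oracle for two matroids on $E$, finds a largest common independent set in
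time polynomial in $|E|$.
\end{theorem}

A {\em minimum rank oracle} returns $\rho(X)=\min(r_1(X),r_2(X))$ for a
given set $X$. With this stronger oracle we can also handle weights.

\begin{theorem}\label{weighted}
There is a deterministic algorithm that, given a minimum rank oracle for
two matroids on $E$ and a vector $w\in\mathbb Z^E$, finds a common
independent set of maximum weight in time polynomial in $|E|$ and the
encoding length of $w$.
\end{theorem}

Edmonds~[\ref{edmonds}] described the convex hull of $\cI$ in terms of
$\rho$ alone, but the classical algorithms, such as those of Aigner and
Dowling~[\ref{ad}] and Lawler~[\ref{lawler}], query the two matroids
separately. B\'ar\'asz~[\ref{barasz}] solved the unweighted problem with a
minimum rank oracle. B\'erczi, Kir\'aly, Yamaguchi, and
Yokoi~[\ref{bkyy}] made a systematic study of restricted oracles, and left
open the problems answered by Theorems~\ref{main} and~\ref{weighted}.

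The strongest earlier results that we know of restrict the matroids.
Theorem~\ref{main} is proved in~[\ref{bkyy}] when one matroid is a
partition matroid with unit capacities and, even with weights, when one is
an elementary split matroid. B\'ar\'asz, B\'erczi, Kir\'aly, Oki,
Yamaguchi, and Yokoi~[\ref{bbkoyy}] proved Theorem~\ref{weighted} when no
circuit of one matroid lies in a circuit of the other, and when the
circuits of one matroid have bounded size. They also showed that their
approach, which reconstructs an exchange graph, leads to an NP-hard
problem in general. Our algorithms do not reconstruct that graph. We do
not settle the weighted problem for a common independence oracle.

To see the difficulty, suppose that $I\in\cI$ and that $I\cup\{x\}$
contains a circuit of each matroid. If one circuit properly contains the
other, then no common independence query inside $I\cup\{x\}$ detects the
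larger one. If the two are incomparable, then we can find both, but not
which is which.

Our way around this resembles an idea of Geelen and Hoersch~[\ref{gh}]. A
matroid is {\em $N$-fragile} if there is exactly one way to obtain the
minor $N$ by deletions and contractions. They relate fragility to zero
blocks in a standard representation, and reduce an arbitrary $N$ to a
single loop and coloop, so that everything depends on one entry of the
matrix. Both steps have analogues here. If the answer to a query changes whenever
deletion and contraction are interchanged on any one of several pieces,
then zero blocks cannot separate the pieces (Lemma~\ref{fragile}). By
watching a single loop and coloop, we can also keep track of which matroid
is which (Lemma~\ref{orient}). The theorems of~[\ref{gh}] concern
representable matroids and are not themselves used.

Each of our main theorems is derived from a statement about one common
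independent set. The first is an augmentation procedure.

\begin{theorem}\label{augment}
Let $z$ be a coloop of both $M_1$ and $M_2$, and let $z\in I\in\cI$.
There is a polynomial-time algorithm, using a common independence oracle,
that either finds $J\in\cI$ with $|J|=|I|$ and $z\notin J$, or correctly
reports that $I$ is a largest member of $\cI$.
\end{theorem}

Theorem~\ref{main} follows at once. Add a new coloop $z$ to both matroids,
which requires no new oracle, start with $I=\{z\}$, and replace $I$ by
$J\cup\{z\}$ for as long as possible.

The second statement gives Theorem~\ref{weighted} by standard polyhedral
arguments, which we supply in Section~\ref{minrank}.

\begin{theorem}\label{tight}
Given a minimum rank oracle, a set $I\in\cI$, and $d\in\mathbb Q^E$, one
can find in polynomial time a set $Z\subseteq E$ that maximizes $d(Z)$
subject to $\rho(Z)=|Z\cap I|$.
\end{theorem}

Matroid terminology follows Oxley~[\ref{oxley}]. For $h\in\{1,2\}$ we
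write $\cl_h$ for closure in $M_h$ and put $\bar h=3-h$. We abbreviate
$X\cup\{e\}$ and $X-\{e\}$ to $X+e$ and $X-e$, and $\sd$ denotes symmetric
difference.

\section{Fragile probes}

In this section we show how the oracle can certify that a set is not split
by zero blocks. Until the end of Section~\ref{path} we fix $I$ and $z$ as
in Theorem~\ref{augment}, and we let $n=|E|$.

A set $W\subseteq E$ is {\em balanced} if $|W\cap I|=|W-I|$, and it is
{\em feasible} if it is balanced and $I\sd W\in\cI$. A {\em step} is a
balanced set of size two. When we write a step as $\{x,y\}$, we mean that
$x\notin I$ and $y\in I$.

A {\em cut} of a set $V\subseteq E$ is an ordered partition $(V_1,V_2)$ of
$V$, with empty parts allowed, such that
$$V_1\subseteq\cl_1(I-V_2)\quad\text{and}\quad V_2\subseteq\cl_2(I-V_1).$$
For represented matroids, each of these conditions describes a zero block.
We call $V$ {\em solid} if every cut of $V$ has an empty part. A cut of
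$V$ induces a cut of each subset of $V$, so a solid subset of $V$ lies on
one side of every cut of $V$.

Our first two lemmas are routine.

\begin{lemma}\label{product}
Let $h\in\{1,2\}$, and let $V_1$ and $V_2$ be disjoint sets with
$V_h\subseteq\cl_h(I-V_{\bar h})$. If $W_1\subseteq V_1$ and
$W_2\subseteq V_2$ are balanced, then $I\sd(W_1\cup W_2)$ is independent
in $M_h$ if and only if both $I\sd W_1$ and $I\sd W_2$ are.
\end{lemma}

\begin{proof}
Let $K=I-V_{\bar h}$. The set $I\sd(W_1\cup W_2)$ is the disjoint union of
$K\sd W_h$ and $(I\cap V_{\bar h})\sd W_{\bar h}$. The first of these lies
in $\cl_h(K)$ and has size $|K|$. So the union is independent in $M_h$ if
and only if the first set is independent in $M_h$ and the second is
independent in $M_h/K$. One condition involves only $W_h$, the other
involves only $W_{\bar h}$, and each holds when the set that it involves
is empty.
\end{proof}

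\begin{lemma}\label{count}
Let $(V_1,V_2)$ be a cut of $V$ and let $W\subseteq V$ be feasible. Then,
for each $h\in\{1,2\}$, the set $W\cap V_h$ is balanced and
$(I\sd W)-V_{\bar h}$ is a basis of $\cl_h(I-V_{\bar h})$ in $M_h$.
\end{lemma}

\begin{proof}
The set $(I\sd W)-V_{\bar h}$ is independent in $M_h$ and lies in
$\cl_h(I-V_{\bar h})$. Hence $|(W\cap V_h)-I|\le|W\cap V_h\cap I|$. As $W$
is balanced, equality holds for both values of $h$.
\end{proof}

In particular, every feasible step is solid.

A {\em probe} is a triple $(W,x,Y)$, where $W$ is feasible,
$x\in E-(I\cup W)$, and $Y\subseteq I-W$. It {\em succeeds} if
$((I\sd W)+x)-Y\in\cI$, and otherwise it {\em fails}. Note that
$(I\sd W)+x$ contains at most one circuit of each matroid, and that the
probe succeeds exactly when $Y$ meets each of these circuits.

\begin{lemma}\label{probes}
Let $(V_1,V_2)$ be a cut of $V$, and let $(W,x,Y)$ be a probe with
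$W\subseteq V$ and $x\in V_h$.
\begin{itemize}
\item[(i)] The set $(I\sd W)+x$ contains a circuit of $M_h$ that is
disjoint from $V_{\bar h}$.
\item[(ii)] If $Y\subseteq V_h$ and $(W',x,Y)$ is a probe with
$W\sd W'\subseteq V_{\bar h}$, then the two probes have the same outcome.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{count}, the set $(I\sd W)-V_{\bar h}$ spans $x$ in $M_h$,
which gives (i). In (ii) this set is unchanged when $W'$ replaces $W$. So
the two probes have the same circuit in $M_h$, and the two sets being
tested are both independent or both dependent in $M_h$.

These two sets also have the same intersection with $V_h$. By
Lemma~\ref{count}, the rest of each is a basis of $\cl_{\bar h}(I-V_h)$ in
$M_{\bar h}$. So they are both independent or both dependent in
$M_{\bar h}$.
\end{proof}

Let $U_1,\ldots,U_m$ be subsets of $W$. For $m\ge1$, a probe $(W,x,Y)$ is
{\em fragile} with respect to $U_1,\ldots,U_m$ if, for each
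$a\in\{1,\ldots,m\}$,
\begin{itemize}
\item $W-U_a$ is feasible, and
\item exactly one of $(W,x,Y)$ and $(W-U_a,x,Y)$ succeeds.
\end{itemize}
For $m=0$ we call the probe fragile if it succeeds. Fragility can be
tested with $2m+1$ oracle calls, and the next lemma uses it to combine
solid sets.

\begin{lemma}\label{fragile}
Let $X,X',U_1,\ldots,U_m$ be solid sets with union $V$. If there is a
probe $(W,x,Y)$ with $W\subseteq V$, $x\in X$, and $Y\subseteq X'$ that is
fragile with respect to $U_1,\ldots,U_m$, then $V$ is solid.
\end{lemma}

\begin{proof}
Consider a cut $(V_1,V_2)$ of $V$, with $x\in V_h$. Then
$X\subseteq V_h$. At least one of the probes in the definition of
fragility succeeds, so $Y\not\subseteq V_{\bar h}$ by
Lemma~\ref{probes}(i). Since $X'$ is solid, $X'\subseteq V_h$. Now
Lemma~\ref{probes}(ii) shows that no $U_a$ lies in $V_{\bar h}$. So each
$U_a$ lies in $V_h$, and $V_{\bar h}$ is empty.
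\end{proof}

\section{Reduction to a single step}

Here we show that, once we know which matroid rejects one particular step,
we can carry that knowledge over to much larger exchanges.

A {\em block} is a nonempty solid set together with an ordered partition
into steps, such that the union of every initial segment of the steps is
feasible. A {\em train} is a nonempty sequence $T$ of disjoint sets, each
of which is a block, except that the last may instead be an infeasible
step. That infeasible step is the {\em tail} of $T$; if there is none,
then the tail is empty. We write $V(T)$ for the union of the members of
$T$, and we let $\body(T)=V(T)-(\pi\cap I)$, where $\pi$ is the tail.

List the steps of $T$ in order, one member after another. An {\em initial
set} of $T$ is the union of an initial segment of this list. We call $T$
{\em clear} if all of its initial sets are feasible. Otherwise, let
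$\{x,y\}$ be the last step of the smallest infeasible initial set, and let
$W$ be the union of the earlier steps. We then say that $T$ {\em stops at
$\{x,y\}$ after $W$}. If $(I\sd W)+x-y$ is dependent in $M_1$, then $T$ is
{\em stopped by $M_1$}. Equivalently, contracting $(I\sd W)-y$ in $M_1$
and restricting to $\{x,y\}$ leaves a loop $x$ and a coloop $y$.

A {\em core} is a train that is not clear and whose body is solid. Let $C$
be a core that stops at $\{x,y\}$. We write $(B_1,\ldots,B_m,C)$ for a
train obtained by placing blocks $B_1,\ldots,B_m$ in front of $C$, and we
define the {\em extensions} of $C$ recursively. The core $C$ is an
extension of itself. If $T$ is an extension of $C$ that stops at $\{x,y\}$
after $W$, and $B$ is a block disjoint from $V(T)$, then $(B,T)$ is an
extension of $C$ provided that
\begin{itemize}
\item[(E1)] $(B,T)$ also stops at $\{x,y\}$,
\item[(E2)] the probe $(W,x,(B\cap I)+y)$ succeeds, and
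\item[(E3)] the probe $(W,x,B\cap I)$ fails.
\end{itemize}

A set $V$ {\em links $u$ to $v$} if $u,v\in V$ and no cut $(V_1,V_2)$ of
$V$ has $u\in V_2$ and $v\in V_1$. Thus a solid set links any one of its
elements to any other. The body of an extension need not be solid, but it
has the following weaker property.

\begin{lemma}\label{orient}
Let $C$ be a core that is stopped by $M_1$. Then every extension $(B,T)$
of $C$ is stopped by $M_1$, and its body links each element of $B$ to each
element of $\body(C)$.
\end{lemma}

\begin{proof}
By induction, $T$ is stopped by $M_1$, say at $\{x,y\}$ after $W$. Let
$J=I\sd W$. Then $J+x$ contains a circuit $C_1$ of $M_1$ with
$y\notin C_1$. By (E2), $C_1$ meets $B$. Hence, by (E3), $J+x$ contains a
circuit $C_2$ of $M_2$ that is disjoint from $B$. By (E2) again,
$y\in C_2$.

By (E1) we have $J\sd B\in\cI$, so $C_2$ is the only circuit of $M_2$ in
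$(J\sd B)+x$. Therefore $(J\sd B)+x-y$ is independent in $M_2$. This set
is not in $\cI$, by (E1), so $(B,T)$ is stopped by $M_1$.

Now take a cut $(V_1,V_2)$ of the body of $(B,T)$ in which $V_1$ meets
$\body(C)$. Since $\body(C)$ is solid, $x\in V_1$. By
Lemma~\ref{probes}(i), $C_1$ is disjoint from $V_2$. So $B$ meets $V_1$
and, being solid, lies in $V_1$.
\end{proof}

\section{The algorithm}

We now describe the algorithm for Theorem~\ref{augment}. It maintains a
table of blocks and cores, and it searches for a block that contains $z$.

Number the elements of $E$ as $e_1,\ldots,e_n$, and define the {\em cost}
of a set $X$ by $c(X)=\sum_{e_i\in X}2^i$. Distinct sets have distinct
costs. The cost of a train is the cost of its body. A {\em guard} of a
train $T$ is an element $g\in I-V(T)$ such that $(I\sd W)-g\in\cI$ for
every initial set $W$ of $T$.

The {\em keys} of a block $B$ are the pairs $(u,v)\in B\times B$. The keys
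of a core $C$ are the quadruples $(g,u,v,\pi)$, where $g$ is a guard of
$C$, the elements $u$ and $v$ lie in $\body(C)$, and $\pi$ is the tail of
$C$. The table holds at most one entry for each key. To {\em offer} a
block or a core is to store it under each of its keys that is either
vacant or holds an entry of larger cost. If a block $B$ containing $z$ is
ever offered, then the algorithm halts and returns $J=I\sd B$.

We begin by offering every feasible step as a block and every infeasible
step as a core. We then perform $n^2$ rounds. Each round works with the
entries stored at its start, and does the following for every stored core
$C$.

First it builds families $\cE_0(C),\ldots,\cE_n(C)$ of extensions of $C$.
Let $\cE_0(C)=\{C\}$. For $m\ge1$ and $u\in E$, consider the extensions
$(B,T)$ such that $T\in\cE_{m-1}(C)$ and $B$ is a stored block containing
$u$. If there are any, then put one of least cost into $\cE_m(C)$.

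Then it considers each train $T=(B_1,\ldots,B_m,C)$ in each $\cE_m(C)$,
together with each stored block $B_0$ disjoint from $V(T)$. Suppose that
$T$ stops at $\{x,y\}$ after $W$, and let $T^+=(B_0,T)$. Exactly one of
the following cases applies.
\begin{itemize}
\item[(a)] {\em $T^+$ stops at an earlier step $\{x',y'\}$, after $W'$.}
If this step lies in $B_q$, then let $T'=(B_0,\ldots,B_q)$. If it lies in
$V(C)$, then let $q=m+1$ and $T'=T^+$. If $(W',x',\{y'\})$ is fragile with
respect to $B_0,\ldots,B_{q-1}$, then offer $T'$ as a core.
\item[(b)] {\em $T^+$ stops at $\{x,y\}$.} If $(W,x,B_0\cap I)$ is fragile
with respect to $B_1,\ldots,B_m$, then offer $T^+$ as a core.
\item[(c)] {\em $T^+$ stops at a later step or is clear.} Test whether
$(W\cup B_0,x,\{y\})$ is fragile with respect to $B_0,\ldots,B_m$. If it
is, then offer $T^+$ as a core when $T^+$ stops, and offer $V(T^+)$, with
the steps of $T^+$, as a block when $T^+$ is clear.
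\end{itemize}
If the algorithm has not halted after the last round, then it reports that
$I$ is a largest member of $\cI$.

\begin{lemma}\label{sound}
Everything offered as a block is a block, everything offered as a core is
a core, and the algorithm runs in polynomial time.
\end{lemma}

\begin{proof}
For the first two assertions, only solidity is in question. Feasible steps
and single elements are solid, which covers the initial offers. For later
offers we use induction and Lemma~\ref{fragile}. In case (a), take both
$X$ and $X'$ to be $B_q$, or to be $\body(C)$ when $q=m+1$. (The step
$\{x',y'\}$ precedes $\{x,y\}$, so it is not the tail.) In case (b), take
$X=\body(C)$ and $X'=B_0$.

In case (c), taking $X=\body(C)$ and $X'=\{y\}$ shows that $\body(T^+)+y$
is solid. If $T^+$ stops, then $\{x,y\}$ is not its last step, so
$y\in\body(T^+)$. If $T^+$ is clear, then its last two initial sets are
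feasible. By Lemma~\ref{count}, no cut of $V(T^+)$ separates the elements
of the last step, and so $V(T^+)$ is solid.

The table holds $O(n^2)$ blocks and $O(n^5)$ cores, each of size $O(n)$,
and each family $\cE_m(C)$ has at most $n$ members. Stops, guards,
fragility, and (E1)--(E3) can all be determined with $O(n^2)$ oracle
calls. Solidity never has to be tested.
\end{proof}

\section{Following an augmenting path}\label{path}

This section completes the proof of Theorem~\ref{augment}. By
Lemma~\ref{sound}, any set $J$ that the algorithm returns is as required.
So we assume, for a contradiction, that $I$ is not a largest member of
$\cI$ and that no block containing $z$ is ever offered.

Let $D$ be the usual exchange digraph on $E$. Thus, for $x\notin I$ and
$y\in I$, there is an arc from $y$ to $x$ if $I+x$ contains a circuit of
$M_1$ through $y$, and an arc from $x$ to $y$ if $I+x$ contains a circuit
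of $M_2$ through $y$. The {\em sources} are the elements outside
$\cl_1(I)$, and the {\em sinks} are the elements outside $\cl_2(I)$. A
partition $(V_1,V_2)$ of a set is a cut exactly when $V_1$ contains no
source, $V_2$ contains no sink, and no arc goes from $V_2$ to $V_1$.

A cut $(V_1,V_2)$ of $E$ would bound the size of every member of $\cI$ by
$r_1(V_1)+r_2(V_2)=|I|$. So $E$ has no cut, and hence $D$ has a path from
a source to a sink. Among all such paths, let
$$P=(x_1,y_1,x_2,\ldots,y_{k-1},x_k)$$
have a vertex set of least cost. Then $x_1$ is the only source on $P$, the
element $x_k$ is the only sink on $P$, and no arc jumps forward over a
vertex of $P$. The element $z$ is isolated in $D$, and we place it after
$x_k$ by setting $y_k=z$. We write $P[u,v]$ for the vertex set of the
subpath from $u$ to $v$, and for $1\le i\le j\le k$ we let
$$P_{i,j}=\{x_i,y_i,\ldots,x_j,y_j\}.$$

\begin{lemma}\label{minimal}
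Let $u$ and $v$ be vertices of $P$, with $u$ not after $v$.
\begin{itemize}
\item[(i)] If $V\subseteq P_{1,k}$ omits a vertex $e$ of $P$, then $V$ has
a cut in which $V_1$ consists of the elements after $e$ and $V_2$ consists
of the elements before $e$.
\item[(ii)] If $V\subseteq E$ links $u$ to $v$ and $c(V)\le c(P[u,v])$,
then $V=P[u,v]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the properties of $P$ just listed. For (ii), let
$V_2$ be the set of vertices that can be reached in $D[V]$ from $u$ or
from a source. If $V_2$ contained neither $v$ nor a sink, then
$(V-V_2,V_2)$ would be a cut showing that $V$ does not link $u$ to $v$.
Therefore $V\cup(V(P)-P[u,v])$ contains a path from a source to a sink. By
the choice of $P$ we have $c(V)\ge c(P[u,v])$. So the two costs are equal,
and hence so are the two sets.
\end{proof}

By (i), a subset of $V(P)$ that links $u$ to $v$ contains $P[u,v]$. In
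particular, a block contained in $V(P)$ is the vertex set of a subpath.
Blocks have even size, so if $j<k$ and $P_{i,j}$ is partitioned into
blocks, then each of these blocks has the form $P_{a,b}$.

A train $T$ is {\em aligned from $i$} if $V(T)=P_{i,j}$ for some $j$, each
member of $T$ has the form $P_{a,b}$, and the tail is either empty or
$P_{j,j}$. We do not require the members, or the steps within them, to
follow the order of $P$. We call $T$ {\em regular from $i$} if, in
addition, $i\ge2$ and $y_{i-1}$ is a guard of $T$. Note that $P_{1,1}$ is
feasible, and that an infeasible step $P_{i,i}$ is a core that is regular
from $i$.

\begin{lemma}\label{regular}
\leavevmode
\begin{itemize}
\item[(i)] If $W$ is an initial set of an aligned train, then $I\sd W$ is
independent in $M_2$. Hence an aligned core is stopped by $M_1$.
\item[(ii)] Let $B$ be a block on the set $P_{i,l}$, and let $T$ be
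regular from $l+1$. Then $(B,T)$ is regular from $i$ if $i\ge2$, and it is
clear if $i=1$.
\end{itemize}
\end{lemma}

\begin{proof}
For each member $P_{a,b}$ of an aligned train, the set $W\cap P_{a,b}$ is
either feasible or equal to the tail $\{x_j,y_j\}$. In both cases it is
balanced and $I\sd(W\cap P_{a,b})$ is independent in $M_2$. By the
properties of $P$ we have $P_{1,b}\subseteq\cl_2(I-P_{b+1,k})$ for each
$b<k$. So (i) follows by applying Lemma~\ref{product}, with $h=2$, at each
boundary between members along $P$.

For (ii), the train $(B,T)$ is aligned, and its initial sets inside $B$
are feasible. Every other initial set has the form $B\cup W$, where $W$ is
an initial set of $T$. By (i) we need only consider $M_1$. Let
$G_{l+1}=(I\sd W)-y_l$, which is independent because $y_l$ is a guard of
$T$. For $a=l,l-1,\ldots,i$, let
$$G_a=(G_{a+1}-y_{a-1})+x_a,$$
where removing $y_0$ means removing nothing. Each element of $G_{a+1}-I$
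is some $x_b$ with $b>a$. Hence $\cl_1(I-y_{a-1})$ contains
$G_{a+1}-y_{a-1}$, whereas it does not contain $x_a$. So, by induction,
each $G_a$ is independent in $M_1$. Since
$G_i=(I\sd(B\cup W))-y_{i-1}$, this proves (ii).
\end{proof}

The {\em proper key} of a block on the set $P_{i,j}$, where $j<k$, is
$(x_i,y_j)$. If an offered core $C$ is regular from $i$, then, since its
blocks avoid $z$, its body is $P[x_i,v]$ for some $v$. The proper key of
$C$ is $(y_{i-1},x_i,v,\pi)$, where $\pi$ is the tail. A proper key is
{\em settled} once a block or core with that proper key has been offered.

An extension $(B_1,\ldots,B_m,C)$ is {\em ordered from $i$} if $C$ is
regular and $B_1,\ldots,B_m,V(C)$ are sets of the form $P_{a,b}$ that
follow one another consecutively along $P$, starting at $x_i$. By
Lemma~\ref{regular}(ii), such an extension is regular from $i$. The next
lemma shows that nothing is lost by keeping only the cheapest entries.

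\begin{lemma}\label{keep}
\leavevmode
\begin{itemize}
\item[(i)] Once a block on the set $P_{i,j}$ has been offered, the entry
under its proper key is always a block on the set $P_{i,j}$.
\item[(ii)] Once a core that is regular from $i$ has been offered, the
entry under its proper key is always a core that is regular from $i$.
\item[(iii)] If $m\ge1$ and one of the extensions considered for
$\cE_m(C)$ is ordered from $i$, then $\cE_m(C)$ contains an extension that
is ordered from $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate from Lemma~\ref{minimal}(ii). In (ii), the same
lemma shows that the entry has the same body as the offered core. By its
key, it has the same tail and has $y_{i-1}$ as a guard. Its blocks, if it
has any, partition a set $P_{i,j}$ with $j<k$, so they have the form
$P_{a,b}$. Thus the entry is regular from $i$.

For (iii), let $T=(B_1,\ldots,B_m,C)$ be the extension chosen for $u=x_i$,
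and let $v$ be the last vertex of $\body(C)$ on $P$. The core $C$ is
regular, so it is stopped by $M_1$. By Lemma~\ref{orient}, $\body(T)$
links $x_i$ to $v$. Its cost is at most that of the ordered extension,
whose body is $P[x_i,v]$, so $\body(T)=P[x_i,v]$. Hence the blocks
$B_1,\ldots,B_m$ have the form $P_{a,b}$ and lie before $V(C)$.
Lemma~\ref{orient} also shows that, for each $q$, the body of
$(B_q,\ldots,B_m,C)$ links the elements of $B_q$ to $v$. It therefore
contains every vertex of $P$ between $B_q$ and $v$. So the blocks occur in
the order of $P$.
\end{proof}

We now check that the fragility tests are passed along $P$.

\begin{lemma}\label{progress}
Suppose that a round considers an extension $T=(B_1,\ldots,B_m,C)$ that is
ordered from $l+1$, together with a block $B_0$ on the set $P_{i,l}$. Then
either
\begin{itemize}
\item[(i)] a block on a set $P_{i,j}$ with $j>l$ is offered, or
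\item[(ii)] $i\ge2$ and a core that is regular from $i$ is offered, or
\item[(iii)] $i\ge2$ and $(B_0,T)$ is an extension of $C$ that is ordered
from $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ stop at $\{x,y\}$ after $W$, and let $T^+=(B_0,T)$. By
Lemma~\ref{regular}(ii), if $T^+$ is not clear, then $i\ge2$ and $T^+$ is
regular from $i$, as is each train $(B_0,\ldots,B_q)$. So (i) or (ii)
holds whenever the algorithm makes an offer.

Suppose that case (b) applies and that the probe $(W,x,B_0\cap I)$ fails.
Then (E1) and (E3) hold. So does (E2), because $y_l\in B_0$ is a guard of
$T$. This gives (iii). We may therefore assume that the probe in case (b)
succeeds.

\medskip

\noindent
{\bf Claim:}~~{\it The probe tested by the algorithm is fragile.}

\begin{proof}[Proof of claim.]
Let $(W^*,x^*,Y^*)$ be that probe, and let $B_a$ be one of the blocks with
respect to which it is tested. The train $S=(B_{a+1},\ldots,B_m,C)$ is an
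extension of $C$, so it stops at $\{x,y\}$. Let $V_1=V(S)$ and
$V_2=B_0\cup\cdots\cup B_{a-1}$. These sets lie on opposite sides of
$B_a$, so $(V_1,V_2)$ is a cut of their union by Lemma~\ref{minimal}(i).

We have $W^*-B_a=W_1\cup W_2$, where $W_h=W^*\cap V_h$. The set $W_1$ is
an initial set of $S$ that ends before $S$ stops. The set $W_2$ is an
initial set of $T^+$ in cases (a) and (c), and of $T$ in case (b), and it
ends before any stop of that train. So $W_1$ and $W_2$ are feasible, and
Lemma~\ref{product} shows that $W^*-B_a$ is feasible.

In case (a) the probe $(W^*,x^*,Y^*)$ fails. Its step $Y^*+x^*$ precedes
$\{x,y\}$, so the initial set $W_1\cup(Y^*+x^*)$ of $S$ is feasible. By
Lemma~\ref{product}, the probe $(W^*-B_a,x^*,Y^*)$ succeeds.

In case (b) the probe $(W^*,x^*,Y^*)$ succeeds and $a\ge1$. Here
$x^*\in V_1$ and $Y^*\subseteq V_2$, so $(W^*-B_a,x^*,Y^*)$ fails by
Lemma~\ref{probes}(i).

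In case (c) the probe $(W^*,x^*,Y^*)$ succeeds. Since $S$ stops at
$\{x,y\}$ after $W_1$, the set $W_1\cup\{x,y\}$ is infeasible. By
Lemma~\ref{product}, the probe $(W^*-B_a,x^*,Y^*)$ fails.

Finally, the list of blocks can be empty only in case (b), and there the
probe succeeds.
\end{proof}

By the claim, the algorithm makes an offer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{augment}.]
Since $2k\le n$, there are at most $3k(k+1)/2<n^2$ proper keys. So there
is a round in which no further proper key becomes settled. We show, by
downward induction on $i\in\{1,\ldots,k\}$, that $i\ge2$ and that some
family $\cE_m(C)$ built in this round contains an extension that is
ordered from $i$. The case $i=1$ is then the desired contradiction.

If the step $P_{i,i}$ is infeasible, then $i\ge2$ and this step was
offered as a core at the start. By Lemma~\ref{keep}(ii), some stored core
$C$ is regular from $i$, and $\cE_0(C)$ is as required.

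Otherwise $P_{i,i}$ was offered as a block. By Lemma~\ref{keep}(i) there
is a stored block $B_0$ on a set $P_{i,l}$; choose one with $l$ as large
as possible. As $z\notin B_0$, we have $l<k$. By induction, the round
considers $B_0$ together with an extension that is ordered from $l+1$, so
Lemma~\ref{progress} applies.

In outcome (i) of that lemma, the proper key of the offered block was
already settled. By Lemma~\ref{keep}(i), this contradicts the choice of
$l$. In outcome (ii), the proper key of the offered core was already
settled, so some stored core is regular from $i$ and we finish as before.
In outcome (iii) we finish by Lemma~\ref{keep}(iii).
\end{proof}

\section{The minimum rank oracle}\label{minrank}

It remains to prove Theorems~\ref{tight} and~\ref{weighted}. Again we tell
the matroids apart by a single step on which they differ. When there is no
such step, we average the constraints of the two matroids. The rounding
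that we use is the standard one for stable sets in bipartite graphs.

\begin{proof}[Proof of Theorem~\ref{tight}.]
Add a new coloop $z$ to both matroids and to $I$; the sets $Z$ under
consideration avoid $z$. For $h\in\{1,2\}$, let $G_h$ be the bipartite
graph on $E$ whose edges are the steps $\{x,y\}$ for which $I+x-y$ is
independent in $M_h$. Call a set {\em mixed} if it contains an edge of
$G_1$ and an edge of $G_2$, possibly the same step.

A set that misses $I$ is not mixed. If $R$ meets $I$, then $R$ contains no
edge of $G_h$ if and only if
$$R-I\ \subseteq\bigcap_{y\in R\cap I}\cl_h(I-y)\ =\ \cl_h(I-R),$$
that is, if and only if $r_h(I\sd R)=|I-R|$. So one oracle call decides
whether a set is mixed. Moreover, on setting $R=Z\sd I$, our task becomes
that of maximizing an affine function $f$ of the incidence vector of $R$
over the unmixed sets $R$ that contain $z$.

For $\xi\in[0,1]^E$ and $0<\theta<1$, let
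$$R_\theta(\xi)=\{x\notin I:\xi_x>\theta\}\cup\{y\in I:\xi_y>1-\theta\}.$$
There are $O(|E|)$ distinct sets $R_\theta(\xi)$. The average of their
incidence vectors over $\theta$ is $\xi$, so one of them has value at
least $f(\xi)$.

We define some polytopes inside $\{\xi\in[0,1]^E:\xi_z=1\}$. The polytope
$Q_0$ has the constraint
$$\frac{\xi(N-I)}{|N-I|}+\frac{\xi(N\cap I)}{|N\cap I|}\le1$$
for each minimal mixed set $N$. Such sets have at most four elements, so
we can list them. For each step $\pi$, the polytope $Q_\pi$ has the
constraint $\xi(\sigma)\le1$ for each step $\sigma$ such that
$\pi\cup\sigma$ is mixed. The algorithm finds a maximizer $\xi$ of $f$ on
each of these polytopes, and returns the best unmixed set among all of the
resulting sets $R_\theta(\xi)$.

Let $R$ be an optimal set. It suffices to show that one of the polytopes
contains the incidence vector of $R$ and rounds only to unmixed sets.

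Suppose first that $R$ contains no edge of either graph. A minimal mixed
set $N$ is the union of an edge $\sigma_1$ of $G_1$ and an edge $\sigma_2$
of $G_2$, and its constraint is the average of $\xi(\sigma_1)\le1$ and
$\xi(\sigma_2)\le1$. So the incidence vector of $R$ lies in $Q_0$. If
$N\subseteq R_\theta(\xi)$, then the two fractions in the constraint of
$N$ exceed $\theta$ and $1-\theta$ respectively, so $\xi\notin Q_0$. Thus
$Q_0$ is as required.

Now suppose that $R$ contains an edge $\pi$ of $G_h$. For every step
$\sigma\subseteq R$, the set $\pi\cup\sigma$ is unmixed, so the incidence
vector of $R$ lies in $Q_\pi$. Every edge $\sigma$ of $G_{\bar h}$ gives a
constraint of $Q_\pi$. Hence, for $\xi\in Q_\pi$, no set $R_\theta(\xi)$
contains an edge of $G_{\bar h}$. Thus $Q_\pi$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}.]
By Edmonds' theorem~[\ref{edmonds}], the convex hull of the incidence
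vectors of $\cI$ is given by $\xi\ge0$ and $\xi(Z)\le\rho(Z)$ for all
$Z\subseteq E$. So $I\in\cI$ has maximum weight if and only if
$w\cdot d\le0$ for every $d\in[-1,1]^E$ such that
\begin{itemize}
\item $d_e\ge0$ for each $e\notin I$, and
\item $d(Z)\le0$ for each $Z$ with $\rho(Z)=|Z\cap I|$.
\end{itemize}
These inequalities have coefficients in $\{0,1,-1\}$, and
Theorem~\ref{tight} solves their separation problem. For rational
polytopes of polynomially bounded facet complexity, polynomial-time
separation gives polynomial-time linear optimization; see Gr\"otschel,
Lov\'asz, and Schrijver~[\ref{gls}]. So we can test whether $I$ has
maximum weight.

Suppose that it does not. For $F\subseteq E$, we can test whether some
heavier member of $\cI$ agrees with $I$ on $F$, by contracting $F\cap I$
and deleting $F-I$ in both matroids. The minimum rank of a set $X$ in
these minors is $\rho(X\cup(F\cap I))-|F\cap I|$. Choose a maximal such
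set $F$ greedily. A heavier set that agrees with $I$ on $F$ then differs
from $I$ on every other element, so it is $I\sd(E-F)$.

Thus, for any integer weights and any $I\in\cI$, we can find a heavier
member of $\cI$ or show that there is none. Schulz, Weismantel, and
Ziegler~[\ref{swz}] proved that, for any family of subsets of $E$ with one
known member, polynomially many calls to such a procedure suffice to find
a member of maximum weight in polynomial time. Since $\emptyset\in\cI$,
the theorem follows.
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}%
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item \label{ad}
M. Aigner, T. A. Dowling, Matching theory for combinatorial geometries,
Trans. Amer. Math. Soc. 158 (1971), 231--245.

\item \label{barasz}
M. B\'ar\'asz, Matroid intersection for the min-rank oracle, Technical
Report QP-2006-03, Egerv\'ary Research Group, Budapest, (2006).

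\item \label{bbkoyy}
M. B\'ar\'asz, K. B\'erczi, T. Kir\'aly, T. Oki, Y. Yamaguchi, Y. Yokoi,
Matroid intersection under minimum rank oracle, arXiv:2407.03229, (2024).

\item \label{bkyy}
K. B\'erczi, T. Kir\'aly, Y. Yamaguchi, Y. Yokoi, Matroid intersection
under restricted oracles, SIAM J. Discrete Math. 37 (2023), 1311--1330.

\item \label{edmonds}
J. Edmonds, Submodular functions, matroids, and certain polyhedra, in
\textit{Combinatorial Structures and their Applications}, Gordon and
Breach, New York, (1970), 69--87.

\item \label{gh}
J. Geelen, F. Hoersch, Matroid fragility and relaxations of circuit
hyperplanes, arXiv preprint, (2018).

\item \label{gls}
M. Gr\"otschel, L. Lov\'asz, A. Schrijver, \textit{Geometric Algorithms
and Combinatorial Optimization}, Springer, Berlin, (1988).

\item \label{lawler}
E. L. Lawler, Matroid intersection algorithms, Math. Programming 9 (1975),
31--56.

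\item \label{oxley}
J. Oxley, \textit{Matroid Theory}, second edition, Oxford University
Press, New York, (2011).

\item \label{swz}
A. S. Schulz, R. Weismantel, G. M. Ziegler, 0/1-integer programming:
optimization and augmentation are equivalent, in \textit{Algorithms, ESA
'95}, Lecture Notes in Comput. Sci. 979, Springer, (1995), 473--483.

\end{list}

\end{document}
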